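\documentclass{amsart}

\title[Indicators of Tambara-Yamagami categories]
      {An elementary proof of Shimizu's theorem \\ on indicators of Tambara-Yamagami categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trace}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TY}{\mathcal{TY}}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\begin{document}

\begin{abstract}
  Shimizu computed the Frobenius-Schur indicators of Tambara-Yamagami categories and proved that, after normalization, they are zero or eighth roots of unity. We derive his results directly from the definitions, using neither the Drinfeld center nor any classification of forms or evaluation of Gauss sums.
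\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The classical Frobenius-Schur indicators are invariants of representations of finite groups. Ng and Schauenburg \cite{NS1} extended them to linear pivotal categories, where the $n$-th indicator $\nu_n(V)$ is the trace of a rotation operator on $\Hom(1, V^{\otimes n})$.

A Tambara-Yamagami category \cite{TY} has a finite abelian group $A$ of invertible objects and one further simple object $m$. Shimizu found closed formulae for $\nu_n(m)$ \cite[Theorems~3.3 and~3.4]{Sh}. His main theorem \cite[Theorem~3.5]{Sh} says that
\begin{equation*}
  \nu_{2k}(m) = \sqrt{|A[k]|} \cdot \xi, \qquad A[k] = \{ c \in A \mid c^k = 1 \},
\end{equation*}
where $\xi$ is zero or an eighth root of unity. It also decides when $\xi = 0$, and determines $\xi^2$ when $|A|$ is odd.

Shimizu's formulae rest on the expression of indicators through the twist of the Drinfeld center \cite{NS2} and on the description of that center \cite{GNN, Iz}. For the assertions on $\xi$ he uses Vafa's theorem, the eigenvalues of the Fourier transform for groups of odd order, and Galois theory for $2$-groups. The shortest earlier proof known to us is that of Turaev and Vainerman \cite[\S2.2, Remark~(iii)]{TV}, which covers the eighth root property and the vanishing criterion. It also passes through the center. It then chooses a homogeneous quadratic refinement of the bicharacter, and quotes the theorem that the normalized Gauss sum of a non-degenerate quadratic form is an eighth root of unity. Basak and Johnson \cite{BJ} start from Shimizu's formula and compute the Gauss sums by means of Wall's classification.

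Here we prove the formulae and the whole of the main theorem without any of these tools. One induction gives the matrix of the rotation, and its trace is a multiple of a character sum $G$. One change of variables shows that $G^4$ is real, and a second computes $|G|^2$. For odd $|A|$, pairing each term with its inverse gives $G^2 \equiv 1 \pmod 4$, which determines $\xi^2$. Besides the orthogonality of characters and the first properties of algebraic integers, we need only the fact that $-1$ is a sum of four squares modulo any positive integer.

The ingredients have precedents. Computing with associators in fusion tree bases is standard; see \cite{CT} for a diagrammatic calculus of this kind for Tambara-Yamagami categories. Our rotation is a version of the Kramers-Wannier half-step translation, which is obtained from associators in, for example, \cite{ZS}, and we claim no priority for its matrix. The quaternionic substitution that turns four copies of a form into four copies of its negative is classical and is familiar from Zarhin's trick \cite{Za}; for Gauss sums, compare the treatment of $\mathbb{Z}/4\mathbb{Z}$-valued forms in \cite{Br}. The computation of $|G|^2$ is the usual one (see \cite[Lemma~2.1]{TV}). We apply it to a group that was introduced, together with the relevant radical, in \cite{Sh}, where inversion is also used for a parity count. Our contribution is the short proof that results from combining these ideas.

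Section~\ref{sec:preliminaries} fixes the definition of indicators and proves one lemma on bicharacters. In Section~\ref{sec:indicators} we compute the rotation, read off the formulae (Theorem~\ref{thm:formula}), and prove the main theorem (Theorem~\ref{thm:main}).

\section{Preliminaries}
\label{sec:preliminaries}

The ground field is $\mathbb{C}$, groups are written multiplicatively, and $\mu_8$ is the group of eighth roots of unity.

\subsection{Frobenius-Schur indicators}

Consider a linear pivotal category with strict unit $1$, associator $\Phi_{X,Y,Z}: (X \otimes Y) \otimes Z \to X \otimes (Y \otimes Z)$, coevaluations $d_V: 1 \to V \otimes V^*$ and pivotal structure $j_V: V \to V^{**}$. Tensor powers are bracketed as $V^{\otimes (n+1)} = V \otimes V^{\otimes n}$. The rebracketing isomorphisms $\Phi^{(n)}: V^{\otimes (n-1)} \otimes V \to V^{\otimes n}$ are given by $\Phi^{(1)} = \id$, $\Phi^{(2)} = \id$ and
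\begin{equation}
  \label{eq:rebracket}
  \Phi^{(n+1)} = (\id_V \otimes \Phi^{(n)}) \circ \Phi_{V, V^{\otimes (n-1)}, V}.
\end{equation}
By duality, each element of $\Hom(1, V^{\otimes n})$ equals $(\id_V \otimes g) \circ d_V$ for exactly one $g: V^* \to V^{\otimes (n-1)}$. The {\em rotation} is the linear operator
\begin{equation}
  \label{eq:rotation}
  E_V^{(n)}: \ (\id_V \otimes g) \circ d_V \ \longmapsto \ \Phi^{(n)} \circ (g \otimes j_V^{-1}) \circ d_{V^*},
\end{equation}
and the {\em $n$-th indicator} is $\nu_n(V) = \Trace(E_V^{(n)})$. This is the definition of \cite[\S3]{NS1} and \cite[\S2.2]{Sh}, with the two adjunctions written out.

\subsection{Bicharacters of finite abelian groups}

A {\em bicharacter} of a finite abelian group $B$ is a function $\beta: B \times B \to \mathbb{C}^\times$ which is a character in each argument. It is {\em non-degenerate} if $\beta(-, b)$ is trivial only for $b = 1$. The next lemma assumes neither symmetry nor non-degeneracy.

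\begin{lemma}
  \label{lem:gauss}
  Let $\beta$ be a bicharacter of $B$, and put $G = \sum_{b \in B} \beta(b, b)$.
  \begin{enumerate}
  \item $G^4$ is real.
  \item If $|B|$ is odd, then $(G^2 - 1)/4$ is an algebraic integer.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $N = |B|$, so that the values of $\beta$ are $N$-th roots of unity. Choose integers with $p^2 + q^2 + r^2 + s^2 \equiv -1 \pmod N$, for instance by applying Lagrange's four-square theorem to $N - 1$. The matrix
  \begin{equation*}
    T = \begin{pmatrix}
      p & -q & -r & -s \\
      q &  p & -s &  r \\
      r &  s &  p & -q \\
      s & -r &  q &  p
    \end{pmatrix}
  \end{equation*}
  has orthogonal columns, and $T^t T \equiv -I \pmod N$. Thus $T$ is invertible modulo $N$ and permutes $B^4$ by the rule $(Tb)_i = \prod_j b_j^{T_{ij}}$. For $b \in B^4$,
  \begin{equation*}
    \prod_{i} \beta\bigl((Tb)_i, (Tb)_i\bigr)
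    = \prod_{j, l} \beta(b_j, b_l)^{(T^t T)_{jl}}
    = \prod_{j} \overline{\beta(b_j, b_j)}.
  \end{equation*}
  Summing over $B^4$ gives $G^4 = \overline{G}{}^{\,4}$.

  (b) The terms at $b$ and $b^{-1}$ are equal, and $b \ne b^{-1}$ unless $b = 1$. Hence $G = 1 + 2\alpha$ with $\alpha$ a sum of roots of unity, and $(G^2 - 1)/4 = \alpha + \alpha^2$.
\end{proof}

\begin{remark}
  The congruence used in (a) is easier than Lagrange's theorem. It suffices to solve it modulo powers of a prime $\ell$. For odd $\ell$, the expressions $p^2$ and $-1 - q^2$ each take $(\ell + 1)/2$ values modulo $\ell$. So $p^2 + q^2 \equiv -1$ has a solution, which lifts by Hensel's lemma. For $\ell = 2$, write $-1 = -7 + 2^2 + 1^2 + 1^2$; since $-7 \equiv 1 \pmod 8$, it is a square modulo every power of $2$.
\end{remark}

\section{Indicators of Tambara-Yamagami categories}
\label{sec:indicators}

\subsection{Definition}

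Fix a finite abelian group $A$, a non-degenerate symmetric bicharacter $\chi$ of $A$, and $\tau = \pm |A|^{-1/2}$.

\begin{definition}[\cite{TY}]
  The skeletal fusion category $\TY(A, \chi, \tau)$ has simple objects $A \sqcup \{ m \}$, strict unit $1 \in A$, and tensor products
  \begin{equation*}
    a \otimes b = ab, \qquad a \otimes m = m = m \otimes a, \qquad m \otimes m = \bigoplus_{z \in A} z \qquad (a, b \in A).
  \end{equation*}
  Write $\iota_z: z \to m \otimes m$ for the injections. The associator is given by $\Phi_{a,m,b} = \chi(a,b) \, \id_m$,
  \begin{align}
    \label{eq:mam}
    \Phi_{m,a,m} \circ \iota_z & = \chi(a, z) \, \iota_z, \\
    \label{eq:mmm}
    \Phi_{m,m,m} \circ (\iota_a \otimes \id_m) & = \tau \sum_{b \in A} \chi(a, b)^{-1} \, \id_m \otimes \iota_b,
  \end{align}
  and by the identity on all remaining triples of simple objects.
\end{definition}

We use the same duality and the same canonical pivotal structure as \cite[\S3.1]{Sh}. For $a \in A$ all the structure maps in \eqref{eq:rotation} are identities, so $\nu_n(a) = \dim \Hom(1, a^n) = \delta_{a^n, 1}$. For the object $m$ we have
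\begin{equation}
  \label{eq:pivotal}
  m^* = m, \qquad d_m = \iota_1, \qquad j_m = \sgn(\tau) \, \id_m.
\end{equation}
From now on, $\id$ stands for $\id_m$.

\subsection{Formula for simple objects}

For $r \ge 0$, $x \in A^r$ and $z \in A$, define $u_x: m \to m^{\otimes (2r+1)}$ and $v_{(x,z)}: z \to m^{\otimes (2r+2)}$ recursively by
\begin{equation*}
  u_{\emptyset} = \id, \qquad
  v_{(x,z)} = (\id \otimes u_x) \circ \iota_z, \qquad
  u_{(x,z)} = \id \otimes v_{(x,z)}.
\end{equation*}
Since $m \otimes (-)$ preserves direct sums, these morphisms are the injections of decompositions
\begin{equation*}
  m^{\otimes (2r+1)} = \bigoplus_{x \in A^r} m, \qquad
  m^{\otimes (2r+2)} = \bigoplus_{x \in A^r, \, z \in A} z.
\end{equation*}
Therefore $\Hom(1, m^{\otimes n}) = 0$ for odd $n$, and the $v_{(x,1)}$ with $x \in A^{k-1}$ form a basis of $\Hom(1, m^{\otimes 2k})$.

For $h: X \to m^{\otimes n}$, put $R(h) = \Phi^{(n+1)} \circ (h \otimes \id): X \otimes m \to m^{\otimes (n+1)}$. By \eqref{eq:rotation} and \eqref{eq:pivotal},
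\begin{equation}
  \label{eq:E-R}
  E_m^{(2k)}(v_{(x,1)}) = \sgn(\tau) \, R(u_x) \circ \iota_1 \qquad (x \in A^{k-1}).
\end{equation}
The following lemma thus gives the matrix of the rotation.

\begin{lemma}
  \label{lem:matrix}
  Let $x \in A^r$ and $z \in A$. With the convention $y_{r+1} = z$,
  \begin{equation*}
    R(u_x) \circ \iota_z = \tau^r \sum_{y \in A^r} \Bigl( \, \prod_{i=1}^{r} \chi(x_i, y_i^{-1} y_{i+1}) \Bigr) v_{(y,z)}.
  \end{equation*}
\end{lemma}
\begin{proof}
  We use induction on $r$. For $r = 0$ both sides equal $\iota_z$. By \eqref{eq:rebracket} and the naturality of $\Phi$, every $h: X \to m^{\otimes n}$ satisfies
  \begin{equation*}
    R(\id \otimes h) = (\id \otimes R(h)) \circ \Phi_{m,X,m}.
  \end{equation*}
  Let $x \in A^r$ and $a \in A$. Taking $h = v_{(x,a)}$ and using \eqref{eq:mam}, we get
  \begin{equation*}
    R(u_{(x,a)}) \circ \iota_z = \chi(a, z) \, \bigl(\id \otimes R(v_{(x,a)})\bigr) \circ \iota_z.
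  \end{equation*}
  Taking $h = u_x$ and using \eqref{eq:mmm}, we get
  \begin{equation*}
    R(v_{(x,a)}) = R(\id \otimes u_x) \circ (\iota_a \otimes \id)
    = \tau \sum_{b \in A} \chi(a, b)^{-1} \, \id \otimes (R(u_x) \circ \iota_b).
  \end{equation*}
  Together these give
  \begin{equation*}
    R(u_{(x,a)}) \circ \iota_z
    = \tau \sum_{b \in A} \chi(a, b^{-1} z) \, \Bigl(\id \otimes \bigl(\id \otimes (R(u_x) \circ \iota_b)\bigr)\Bigr) \circ \iota_z.
  \end{equation*}
  Expand $R(u_x) \circ \iota_b$ by the induction hypothesis. Since $(\id \otimes (\id \otimes v_{(y,b)})) \circ \iota_z = v_{(y,b,z)}$, the result is the asserted formula for the tuple $(x, a)$.
\end{proof}

For $k \ge 1$, set
\begin{gather*}
  \mathcal{A}_k = \{ a \in A^k \mid a_1 \cdots a_k = 1 \}, \\
  Q(a) = \prod_{i < j} \chi(a_i, a_j), \qquad
  G_k = \sum_{a \in \mathcal{A}_k} Q(a).
\end{gather*}
Some of Shimizu's statements involve the set $C(\chi)$ of functions $\rho: A \to \mathbb{C}^\times$ with $\rho(a) \rho(b) = \chi(a, b) \rho(ab)$, and their Fourier transforms
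\begin{equation*}
  \widehat{\rho}(z) = |A|^{-1/2} \sum_{a \in A} \rho(a) \chi(a, z)^{-1}.
\end{equation*}
We need these functions only to match his formulation. Each $\rho \in C(\chi)$ satisfies $\rho(1) = 1$, so iterating the defining relation gives
\begin{equation}
  \label{eq:rho}
  Q(a) = \rho(a_1) \cdots \rho(a_k) \qquad (a \in \mathcal{A}_k).
\end{equation}
In particular, $G_k$ is the value $\rho^{*k}(1)$ of the $k$-fold convolution of $\rho$.

\begin{theorem}[{\cite[Theorems~3.3 and~3.4]{Sh}}]
  \label{thm:formula}
  The odd indicators of $m$ vanish, and for $k \ge 1$,
  \begin{equation*}
    \nu_{2k}(m) = \frac{\sgn(\tau)^k}{|A|^{(k-1)/2}} \, G_k.
  \end{equation*}
  For every $\rho \in C(\chi)$, this number also equals $\sgn(\tau)^k |A|^{-1/2} \sum_{z \in A} \widehat{\rho}(z)^k$.
\end{theorem}
\begin{proof}
  For odd $n$ the rotation acts on the zero space. For $n = 2k$, we add up the diagonal entries given by \eqref{eq:E-R} and Lemma~\ref{lem:matrix}:
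  \begin{equation*}
    \nu_{2k}(m) = \sgn(\tau) \, \tau^{k-1} \sum_{x \in A^{k-1}} \prod_{i=1}^{k-1} \chi(x_i, x_i^{-1} x_{i+1}) \qquad (x_k = 1).
  \end{equation*}
  The substitution $x_i = a_1 \cdots a_i$ is a bijection from $\mathcal{A}_k$ to $A^{k-1}$, and it turns the product into $\prod_{i=1}^{k-1} \chi(a_1 \cdots a_i, a_{i+1}) = Q(a)$. This proves the first formula. The second follows because, by orthogonality and \eqref{eq:rho},
  \begin{equation*}
    \sum_{z \in A} \widehat{\rho}(z)^k
    = |A|^{-k/2} \sum_{a \in A^k} \rho(a_1) \cdots \rho(a_k) \sum_{z \in A} \chi(a_1 \cdots a_k, z)^{-1}
    = |A|^{1 - k/2} \, G_k. \qedhere
  \end{equation*}
\end{proof}

\subsection{Arithmetic properties}

\begin{theorem}[{\cite[Theorem~3.5]{Sh}}]
  \label{thm:main}
  Let $k \ge 1$. The number $\xi = \nu_{2k}(m) / \sqrt{|A[k]|}$ lies in $\mu_8 \cup \{ 0 \}$. Moreover:
  \begin{enumerate}
  \item $\xi$ vanishes exactly when $\chi(c, c)^{k(k-1)/2} \ne 1$ for some $c \in A[k]$. Equivalently, for any given $\rho \in C(\chi)$, it vanishes exactly when $\rho(c)^k \ne 1$ for some $c \in A[k]$.
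  \item If $|A|$ is odd, then $\xi^2 = \pm 1$, and the sign is determined by
    \begin{equation*}
      \xi^2 \equiv |A|^{k-1} / |A[k]| \pmod 4.
    \end{equation*}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Put $M = |A|^{k-1} |A[k]|$. By Theorem~\ref{thm:formula}, $\xi = \pm G_k / \sqrt{M}$.

  We first compute $|\xi|$. For $a, b \in \mathcal{A}_k$ we have $\prod_{i,j} \chi(a_i, b_j) = \chi(1,1) = 1$. As $\chi$ is symmetric, it follows that
  \begin{equation}
    \label{eq:polar}
    \frac{Q(ab)}{Q(a) Q(b)} = \prod_{i \ne j} \chi(a_i, b_j) = \prod_{i} \chi(a_i, b_i)^{-1}.
  \end{equation}
  Hence
  \begin{equation*}
    |G_k|^2 = \sum_{a, b \in \mathcal{A}_k} \frac{Q(ab)}{Q(a)}
    = \sum_{b \in \mathcal{A}_k} Q(b) \sum_{a \in \mathcal{A}_k} \prod_i \chi(a_i, b_i)^{-1}.
  \end{equation*}
  The inner sum is that of a character of $\mathcal{A}_k$, which is trivial if $b_1 = \cdots = b_k$. Conversely, suppose it is trivial, and let $i \ne j$. Evaluating it at the tuple with $a_i = t^{-1}$, $a_j = t$ and all other entries $1$ gives $\chi(t, b_i b_j^{-1}) = 1$ for all $t \in A$, so $b_i = b_j$. Thus only the tuples $b = (c, \dots, c)$ with $c \in A[k]$ contribute, and
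  \begin{equation*}
    |G_k|^2 = |A|^{k-1} \sum_{c \in A[k]} \lambda(c), \qquad
    \lambda(c) = Q(c, \dots, c) = \chi(c, c)^{k(k-1)/2}.
  \end{equation*}
  The right side of \eqref{eq:polar} is $1$ for such $b$, so $\lambda$ is a character of $A[k]$. Therefore $|\xi| = 1$ if $\lambda$ is trivial, and $\xi = 0$ otherwise. Since $\lambda(c) = \rho(c)^k$ by \eqref{eq:rho}, this proves (a).

  Next, $Q(a) = \beta(a, a)$ for the bicharacter $\beta(a, b) = \prod_{i<j} \chi(a_i, b_j)$ of $\mathcal{A}_k$. By Lemma~\ref{lem:gauss}(a), $\xi^4$ is real. As $|\xi|$ is $0$ or $1$, we conclude that $\xi \in \mu_8 \cup \{ 0 \}$.

  Finally, let $|A|$ be odd. We know that $\xi^2 \in \{ 0, \pm 1, \pm \sqrt{-1} \}$. By Lemma~\ref{lem:gauss}(b), $(M \xi^2 - 1)/4$ is an algebraic integer of $\mathbb{Q}(\sqrt{-1})$, so its real part is an integer. This excludes $\xi^2 \in \{ 0, \pm \sqrt{-1} \}$, for which the real part is $-1/4$. Hence $\xi^2 = \pm 1$ and $M \xi^2 \equiv 1 \pmod 4$. Since $|A[k]|^2 \equiv 1 \pmod 4$, we obtain
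  \begin{equation*}
    \xi^2 \equiv M \equiv |A|^{k-1} / |A[k]| \pmod 4. \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  (i) Shimizu observed that $\nu_4(m)$ is the trace of the Fourier transform on $A$, and expected a Fourier-analytic meaning for the higher indicators \cite[\S3.2]{Sh}. Lemma~\ref{lem:matrix} provides one. The operator $\sgn(\tau)^k E_m^{(2k)}$ is the Fourier transform on $A^{k-1}$ for the non-degenerate bicharacter $\prod_{i=1}^{k-1} \chi(x_i, y_i y_{i+1}^{-1})$, where $y_k = 1$.

  (ii) Like the original theorem, Theorem~\ref{thm:main} does not say which eighth root of unity occurs. Explicit values, obtained by evaluating Gauss sums, can be found in \cite{BJ, TV}.
\end{remark}

\end{document}
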